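\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{NB}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
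\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Exotic holonomy with skew torsion]{Exotic holonomy and parallel spinors on compact manifolds with skew torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find four infinite series of irreducible groups that are holonomy groups of metric connections with skew torsion on compact manifolds, although they are neither transitive on the sphere nor isotropy groups of non-flat homogeneous spaces. They are $\SU(n)$ on $\Lambda^2\C^n$, $\SU(2n)$ on $S^2\C^{2n}$, and the tensor products $\SU(n)\times\SU(n)$ and $\SU(2n)\times\SU(n)$. Each of them fixes two independent spinors. The first series is realized on the simply connected spaces $\Spin(2n-2)/\SU(n-2)$, and the last one by inhomogeneous Hermitian structures. We also prove that the first three series are exactly the non-transitive irreducible Bismut holonomy groups of invariant metrics on compact complex parallelizable manifolds.
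\end{abstract}
\maketitle

\section{Preliminaries}

\subsection{Introduction}
Every $3$-form $T$ on a Riemannian manifold $(M,g)$ defines a metric connection
\[
\nabla_XY\ =\ \nabla^g_XY+\tfrac12\,T(X,Y,\cdot)
\]
with the same geodesics as the Levi-Civita connection $\nabla^g$. Its parallel tensors and spinors are governed by its holonomy group. For $T=0$, the possible groups are known. By the work of Berger and Simons, an irreducible restricted holonomy group is transitive on the unit sphere unless $M$ is locally symmetric (\cite{Be55}, \cite{Si62}). Wang showed that among these groups only $\SU(n)$, $\Sp(n)$, $G_2$ and $\Spin(7)$ allow parallel spinors \cite{Wa89}.

For arbitrary torsion, there is no such restriction on the holonomy \cite{HO56}. Skew torsion is a strong condition, however, and it is the one that arises in non-integrable geometry and in string theory (\cite{FI02}, \cite{A06}). For example, every Hermitian manifold has a unique Hermitian connection with skew torsion, called its \emph{characteristic} or \emph{Bismut connection} \cite{Bi89}. Whether Berger's theorem has a counterpart for skew torsion is a well-known open question, see for instance the introduction of \cite{CPR25}.

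The known results point to a short list. If $\nabla T=0$ and the holonomy is irreducible, Cleyton and Swann showed that it is transitive on the sphere or that $M$ is locally an isotropy irreducible homogeneous space \cite{CS04}; these spaces are listed in \cite{Wo68}. Ni recently settled the case of Hermitian connections with parallel torsion and complex irreducible holonomy \cite{Ni26}. An irreducible group generated by the endomorphisms $T(X,\cdot)$ is the full special orthogonal group or an adjoint group (\cite{AF04}, \cite{OR12}, \cite{Na13}). The irreducible geometries that have been studied without assuming $\nabla T=0$, such as $\SO(3)$ structures in dimension $5$ and $\Sp(3)$ structures in dimension $14$, are modelled on symmetric spaces (\cite{BN07}, \cite{AFH13}). To our knowledge, every irreducible restricted holonomy group found so far on a compact manifold with skew torsion is transitive on the sphere, or is the isotropy group of a non-flat isotropy irreducible space, symmetric or not. We call an irreducible connected group \emph{exotic} if it is of neither kind.

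The question matters in particular for spinors. Agricola and H\"oll related Killing spinors with torsion to parallel spinors on a cone, and they pointed out that Wang's classification has no analogue in this setting \cite{AH15}. The examples they give for this are $G_2$ and $\Spin(7)$ structures. These are new geometries for groups already on Wang's list, and one is led to ask whether there are new groups as well.

\subsection{Outline}
We show that exotic holonomy exists on compact manifolds. Our main result is the following: \emph{every group in the table below is exotic, and it is the holonomy group of the characteristic connection of a compact Hermitian manifold with exactly two linearly independent parallel spinors.}

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|l|}
\hline
series & group & representation $W$ & $\dim_\R M$ & manifold $M$\\
\hline\hline
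I & $\SU(n)$, $n\geq5$ & $\Lambda^2\C^n$ & $n(n-1)$ & $\Spin(2n-2)/\SU(n-2)$\\
\hline
II & $\SU(2n)$, $n\geq2$ & $S^2\C^{2n}$ & $2n(2n+1)$ & $\Gamma\backslash\Sp(2n,\C)$\\
\hline
III & $\SU(n)\times\SU(n)$, $n\geq3$ & $\C^n\otimes\C^n$ & $2n^2$ & $\Gamma\backslash\GL(n,\C)$\\
\hline
IV & $\SU(2n)\times\SU(n)$, $n\geq2$ & $\C^{2n}\otimes\C^n$ & $4n^2$ & bundle over $\mathrm{Gr}_n(\C^{2n})$\\
\hline
\end{tabular}
\end{center}
\medskip

\noindent
Here and below, a group is identified with its image in $\U(W)$, and $\Sp(2n,\C)$ acts on $\C^{2n}$. Irreducibility of a holonomy group always refers to the real tangent space.

Section \ref{sec:gen} provides the formulas for the characteristic connection and the algebraic properties of the four series (Theorem \ref{thm:exotic}, Corollary \ref{cor:spinors}). The groups are the semisimple parts of isotropy groups of Hermitian symmetric spaces. Removing the centre excludes them as holonomy groups for vanishing or parallel skew torsion. In series II and III, and in series I for even $n$, they do not even have the same orbits as a Riemannian holonomy group.

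In Section \ref{sec:hom} we realize series I by invariant metrics on $\Spin(2n-2)/\SU(n-2)$ (Theorem \ref{thm:hom}). Thus the lists of Berger, Wolf and Wang are insufficient even for compact, simply connected, homogeneous manifolds. The smallest of these examples is $S^6\times S^7\times S^7$ with holonomy $\SU(5)$.

Section \ref{sec:lie} deals with invariant Hermitian metrics on compact quotients of complex Lie groups. Here we obtain a complete list: the non-transitive irreducible holonomy groups are precisely those of series I, II and III (Theorems \ref{thm:lie} and \ref{thm:class}). In Section \ref{sec:hopf} we compute the holonomy of a family of inhomogeneous Hermitian structures on matrix analogues of the Hopf manifolds, which yields series IV (Theorem \ref{thm:hopf}).

We do not obtain a classification on arbitrary compact manifolds. Remark \ref{NB:open} names the cases that seem to us the next ones to decide.

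\section{The general construction}\label{sec:gen}

\subsection{Characteristic connections}
Let $(M,g,J)$ be a Hermitian manifold. We regard $TM$ as a complex vector bundle, with $g$ the real part of a Hermitian product $\langle\cdot,\cdot\rangle$. The torsion $C$ of the Chern connection $\nabla^{\mathrm{Ch}}$ is complex bilinear. We write $C_X=C(X,\cdot)$ and denote adjoints by a star. The following formula is standard \cite{Gau97}.

\begin{lem}\label{lem:chern}
The characteristic connection is $\nabla_X=\nabla^{\mathrm{Ch}}_X-C_X+C_X^*$.
\end{lem}
\begin{proof}
The endomorphism $C_X^*-C_X$ is skew-Hermitian, so $\nabla$ preserves $g$ and $J$. Its torsion is $T(X,Y)=-C(X,Y)+C_X^*Y-C_Y^*X$. Hence
\[
g(T(X,Y),Z)\ =\ -g(C(X,Y),Z)-g(C(Y,Z),X)-g(C(Z,X),Y)
\]
is a $3$-form.
\end{proof}

Now let $M=K/H$ be a Riemannian homogeneous space of a connected group $K$, with reductive decomposition $\fk=\h\oplus\m$. The invariant metric connections correspond to the $H$-equivariant linear maps $\Lambda:\fk\to\so(\m)$ that extend the isotropy representation of $\h$. Their torsion and curvature are
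\[
T(\xi,\eta)=\Lambda(\xi)\eta-\Lambda(\eta)\xi-[\xi,\eta]_\m,\qquad
R(\xi,\eta)=[\Lambda(\xi),\Lambda(\eta)]-\Lambda([\xi,\eta]).
\]
The holonomy algebra $\hol$ is the smallest subspace that contains all $R(\xi,\eta)$ and is stable under brackets with $\Lambda(\fk)$ \cite[Ch.~X, \S\S1--4]{KN69}.

\begin{lem}\label{lem:inv}
Let $\g$ be the Lie algebra generated by $\Lambda(\fk)$.
\begin{enumerate}
\item $\hol$ is an ideal of $\g$, and $\g/\hol$ is a quotient of the Lie algebra $\fk$.
\item Suppose that $\m=\h^\perp$ for an $\ad$-invariant scalar product $Q$ on $\fk$, and write $g=Q(\I\,\cdot,\cdot)$ with $\I\in\mathrm{End}(\m)$. Then the torsion is skew if and only if
\begin{equation}\label{eq:lax}
\Lambda(\xi)\xi\ =\ \I^{-1}[\xi,\I\xi]_\m\qquad\text{for all }\xi\in\m.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
By its description, $\hol$ is an ideal of $\g$ and $\Lambda$ induces a homomorphism $\fk\to\g/\hol$. The image is a subalgebra containing a set of generators, which proves (1). The torsion is skew if and only if $g(T(\xi,\eta),\xi)=0$ for all $\xi,\eta\in\m$. Now (2) follows from
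\[
g(T(\xi,\eta),\xi)=-g(\Lambda(\xi)\xi,\eta)-Q([\xi,\eta],\I\xi)
=Q\big([\xi,\I\xi]-\I\Lambda(\xi)\xi,\,\eta\big).\qedhere
\]
\end{proof}

The right-hand side of \eqref{eq:lax} is, up to sign, the vector field of the Euler equation for the geodesics of $g$. Reducing the holonomy therefore amounts to writing this equation in Lax form.

\subsection{The four series}
We realize $W$ as a space of complex matrices with the product $\langle v,w\rangle=\tr(vw^*)$. In series I and II, it consists of the skew resp.~symmetric matrices, and a matrix $a$ in the Lie algebra acts by
\[
\rho(a)v\ =\ av+va^t.
\]
In series III and IV, it consists of all matrices of size $n\times n$ resp.~$2n\times n$, and the two factors act by left and right multiplication. In each case we obtain a subgroup $G\subset\SU(W)$. We put $N=\dim_\C W$.

\begin{lem}\label{lem:forms}
The $G$-invariant part of $\Lambda^\bullet_\C W$ is $\Lambda^0W\oplus\Lambda^NW$. There is no non-zero $G$-invariant real $3$-form on $W$.
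\end{lem}
\begin{proof}
We use the classical multiplicity free decompositions into Schur modules \cite[I.4 and I.5, Ex.~9]{Ma95}. The module $\Lambda^\bullet(\Lambda^2\C^k)$ is the sum of the $S_\lambda\C^k$ with Frobenius symbol $\lambda=(a_1-1,\ldots,a_r-1\,|\,a_1,\ldots,a_r)$. For $\Lambda^\bullet(S^2\C^k)$, the symbols are $(a_1+1,\ldots,a_r+1\,|\,a_1,\ldots,a_r)$. Finally, $\Lambda^\bullet(\C^k\otimes\C^l)=\bigoplus S_\lambda\C^k\otimes S_{\lambda'}\C^l$, where $\lambda'$ is the transposed diagram.

Now $S_\lambda\C^k$ is the trivial representation of $\SU(k)$ exactly if $\lambda$ is empty or a rectangle with $k$ rows. In the three cases, such a rectangle must have $k-1$, $k+1$ and $l$ columns respectively. So there are two trivial summands, and they are $\Lambda^0W$ and $\Lambda^NW$.

As $N>3$, there is no invariant form of type $(3,0)$. There is none of type $(2,1)$ either, because $G$ contains a scalar different from $1$.
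\end{proof}

Recall that an orthogonal representation is \emph{polar} if some linear subspace meets all orbits, and always orthogonally. The normal space of any orbit of maximal dimension is then such a subspace. Transitive groups and isotropy groups of symmetric spaces are polar, hence so are all restricted Riemannian holonomy groups.

\begin{thm}\label{thm:exotic}
Let $G$ belong to one of the four series.
\begin{enumerate}
\item $G$ is irreducible over $\R$ and not transitive on the sphere.
\item $G$ is not the restricted holonomy group of any metric connection with parallel skew torsion. In particular, it is not a Riemannian holonomy group.
\item $G$ is not the connected linear isotropy group of any non-flat Riemannian homogeneous space.
\item In series II and III, and in series I for even $n$, the group $G$ is not polar.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The complex representation $W$ is irreducible and not self-dual, so it is irreducible over $\R$. The group preserves the rank of a matrix, which is not constant on the sphere.

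(2) A parallel torsion form vanishes by Lemma \ref{lem:forms}. By (1) and the Berger--Simons theorem, the metric is locally symmetric. It is also Ricci flat, since $G\subset\SU(N)$. Hence it is flat, a contradiction.

(3) A non-flat isotropy irreducible space is naturally reductive \cite{Wo68}. The torsion of its canonical connection is a $G$-invariant $3$-form, so it vanishes. The space is then locally symmetric with restricted holonomy contained in $G$, and it is flat as in (2).

(4) The group $\U(1)\cdot G$ is the isotropy group of a Hermitian symmetric space. A Cartan subspace $\Sigma$ is given by the real diagonal matrices, or in series I by the real block diagonal matrices with skew $2\times2$ blocks. Let $v\in\Sigma$ be generic. Its $G$-orbit has maximal dimension and has codimension at most one in its $\U(1)\cdot G$-orbit. Since $G$ preserves the determinant, $iv^{-1}$ is normal to $G\cdot v$. The normal space is therefore $\Sigma\oplus\R\,iv^{-1}$. If $G$ were polar, this space would be the same for all generic $v\in\Sigma$. It is not, because $\dim\Sigma\geq2$.
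\end{proof}

\subsection{Parallel spinors}
A manifold with an $\SU(N)$ structure has an induced spin structure, and the spin representation restricts to $\Lambda^\bullet\C^N$ on $\SU(N)$. By the holonomy principle, Lemma \ref{lem:forms} gives:

\begin{cor}\label{cor:spinors}
If the holonomy group of a metric connection $\nabla$ belongs to one of the four series, then $M$ is spin, and the space of $\nabla$-parallel spinors for the induced spin structure has complex dimension two.
\end{cor}

It remains to construct the manifolds.

\section{Simply connected homogeneous spaces -- holonomy of series I}\label{sec:hom}

\subsection{Preparations}
Let $n\geq5$ and $m=n-2$. We split $\R^{2m+2}=\C^m\oplus\R^2$ and consider
\[
M\ =\ K/H\ =\ \Spin(2m+2)/\SU(m).
\]
This is a compact $2$-connected manifold of dimension $n(n-1)$. We shall use the matrices
\[
\e=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
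\sigma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
\sigma\e=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
An element of $\fk=\so(2m+2)$ is a quadruple $(u,s,X,b)$, where $u\in\mathfrak{u}(m)$, $s$ is a complex skew $m\times m$ matrix, $X\in\C^{m\times2}$ and $b\in\R$. It acts on $(z,r)\in\C^m\oplus\R^2$ by
\begin{equation}\label{eq:action}
(z,r)\ \longmapsto\ \big(uz+s\bar z+Xr,\ -\re(X^*z)+b\,\e r\big).
\end{equation}
The invariant scalar product $Q(\xi,\xi)=-\frac12\tr_\R\xi^2$ equals $|u|^2+|s|^2+|X|^2+b^2$. The complement $\m$ of $\h=\su(m)$ consists of the elements $\xi=(ia,s,X,b)$ with $a\in\R$. An element $h\in\SU(m)$ acts on it by $s\mapsto hsh^t$ and $X\mapsto hX$.

\begin{dfn}\label{dfn:metric}
For $0<\delta<1$, put
\[
\kappa=\sqrt{1-\delta^2},\qquad D=(1-\delta\sigma)^{-1}=\kappa^{-2}(1+\delta\sigma).
\]
We define the invariant metric $g_\delta=Q(\I\,\cdot,\cdot)$ by
\[
\I(ia,s,X,b)\ =\ (ia,\ s,\ XD,\ 2\kappa^{-2}b).
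\]
We identify $\m$ with the space $W=\Lambda^2\C^n$ of skew matrices through
\[
\iota(\xi)=\begin{bmatrix}s&Y\\-Y^t&\tau\e\end{bmatrix},\qquad
Y=\tfrac1{\sqrt2}XD^{1/2},\qquad
\tau=\tau_1+i\tau_2=\frac b\kappa+i\sqrt{\frac m2}\,a.
\]
\end{dfn}

Since $|\iota(\xi)|^2=|s|^2+2|Y|^2+2|\tau|^2=g_\delta(\xi,\xi)$, the map $\iota$ is an isometry. It is equivariant for the inclusion of $\SU(m)$ as the upper left block of $\SU(n)$. Multiplication by $i$ on $W$ therefore defines an invariant orthogonal almost complex structure $J_\delta$ on $M$.

\begin{lem}\label{lem:int}
$J_\delta$ is integrable.
\end{lem}
\begin{proof}
Let $\zeta=(i,0,0,0)$. Then $\ad\zeta$ multiplies $s$ by $2i$ and $X$ by $i$, and its kernel is $\h\oplus\mathfrak z$, where $\mathfrak z=\{(ia,0,0,b)\}$ is central in this kernel. The structure $J_\delta$ multiplies $s$ and $X$ by $i$ and preserves $\mathfrak z$. Hence $\m^{1,0}=\mathfrak z^{1,0}\oplus\n$, where $\n\subset\fk^\C$ is the sum of the eigenspaces of $\ad\zeta$ for the eigenvalues $i$ and $2i$. It follows that $\h^\C\oplus\m^{1,0}$ is a subalgebra, which is the integrability condition.
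\end{proof}

\begin{lem}\label{lem:euler}
Let $Y_1,Y_2$ be the columns of $Y$. For $\xi\in\m$, we have $[\xi,\I\xi]\in\m$ and
\[
\iota\big(\I^{-1}[\xi,\I\xi]\big)=\begin{bmatrix}0&\dot Y\\-\dot Y^t&\dot\tau\e\end{bmatrix},
\]
where
\[
\dot Y=\delta(iaY+s\bar Y)\sigma+\tau_1Y(1-\delta\sigma)\e,\qquad
\dot\tau=2\delta\re\langle Y_1,Y_2\rangle.
\]
\end{lem}
\begin{proof}
We have $[\xi,\I\xi]=[\xi,\eta]$ with $\eta=\I\xi-\xi=(0,0,X',b')$, where $X'=X(D-1)$ and $b'=(2\kappa^{-2}-1)b$. We compute this commutator from \eqref{eq:action}. Its block $\C^m\to\C^m$ is
\[
z\ \longmapsto\ X'\re(X^*z)-X\re(X'^*z),
\]
which vanishes because $D$ is real and symmetric. So $[\xi,\eta]=(0,0,X'',b'')$, and the remaining blocks are
\begin{align*}
X''&=iaX'+s\bar X'+b'X\e-bX'\e=(iaX+s\bar X)(D-1)+b\kappa^{-2}X(1-\delta\sigma)\e,\\
b''\e&=\re(X'^*X-X^*X')=2\delta\kappa^{-2}\re\langle X_1,X_2\rangle\,\e.
\end{align*}
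Applying $\iota\circ\I^{-1}$ gives $\dot Y=\frac1{\sqrt2}X''D^{-1/2}$ and $\dot\tau=\kappa b''/2$. The claim now follows from
\[
1-D^{-1}=\delta\sigma,\qquad D^{-1/2}\e D^{-1/2}=\kappa\e,\qquad
\langle X_1,X_2\rangle=2\kappa\langle Y_1,Y_2\rangle.\qedhere
\]
\end{proof}

\subsection{The characteristic connection and its holonomy}
For $\xi\in\m$, define
\begin{equation}\label{eq:nomizu}
\Lambda_0(\xi)=\begin{bmatrix}0&-\delta Y\sigma\\ \delta\sigma Y^*&B\end{bmatrix},\qquad
B=-\tau_1\e+i\delta\,(a\sigma+\tau_2\,\sigma\e).
\end{equation}
The matrices $\e$, $i\sigma$ and $i\sigma\e$ lie in $\su(2)$, so $\Lambda_0(\xi)\in\su(n)$.

\begin{thm}\label{thm:hom}
Let $n\geq5$ and $0<\delta<1$. The characteristic connection of the Hermitian manifold $\big(\Spin(2n-2)/\SU(n-2),\,g_\delta,\,J_\delta\big)$ is given by $\Lambda=\rho\circ\Lambda_0$. Its holonomy group is $\SU(n)$ acting on $\Lambda^2\C^n$.
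\end{thm}
\begin{proof}
The map $\Lambda_0$ is real linear and $\SU(m)$-equivariant. Extended to $\h$ by the inclusion $\su(m)\subset\su(n)$, it defines an invariant connection that preserves $g_\delta$ and $J_\delta$.

We verify \eqref{eq:lax}. For $v=\iota(\xi)$, we have $\rho(\Lambda_0(\xi))v=F-F^t$ with
\[
F=\Lambda_0(\xi)\,v=\begin{bmatrix}\delta Y\sigma Y^t&-\delta\tau Y\sigma\e\\ \delta\sigma Y^*s-BY^t&\ \delta\sigma Y^*Y+\tau B\e\end{bmatrix}.
\]
The upper left block of $F-F^t$ vanishes, since $Y\sigma Y^t$ is symmetric. The upper right block is
\begin{align*}
-\delta\tau Y\sigma\e+\delta s\bar Y\sigma+YB^t
&=\delta s\bar Y\sigma+Y\big(-\delta(\tau_1+i\tau_2)\sigma\e+\tau_1\e+i\delta a\sigma+i\delta\tau_2\,\sigma\e\big)\\
&=\delta(iaY+s\bar Y)\sigma+\tau_1Y(1-\delta\sigma)\e\ =\ \dot Y.
\end{align*}
As $\tr B=0$, the matrix $B\e$ is symmetric. The lower right block is therefore
\[
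\delta\big(\sigma Y^*Y-(\sigma Y^*Y)^t\big)=\delta\,(Y_1^*Y_2+Y_2^*Y_1)\,\e=\dot\tau\e.
\]
By Lemma \ref{lem:euler} and Lemma \ref{lem:inv}\,(2), the torsion is skew. Thus we have found the characteristic connection.

For $a=b=0$, the matrices \eqref{eq:nomizu} run through all block off-diagonal elements of $\su(n)$, because $\delta\neq0$. These generate $\su(n)$, so the algebra $\g$ of Lemma \ref{lem:inv} is $\rho(\su(n))$. It is simple, hence $\hol=\g$ or $\hol=0$. In the second case, $\su(m+2)$ would be a quotient of the simple Lie algebra $\so(2m+2)$. This is impossible, since their dimensions differ for $m\geq3$. Finally, the holonomy group is connected because $M$ is simply connected.
\end{proof}

\begin{NB}
As complex manifolds, these spaces belong to the classical family of H.-C.~Wang \cite{Wa54}. Grantcharov constructed metrics with Bismut holonomy contained in $\SU(N)$ on such spaces with $c_1=0$ \cite{Gr11}, and Lauret studies the Bismut holonomy of invariant metrics in \cite{La26}. The new point of Theorem \ref{thm:hom} is the reduction from $\SU(N)$, $N=\binom n2$, to a proper irreducible subgroup. For $\delta=0$, formula \eqref{eq:nomizu} still holds, but the holonomy is reducible.
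\end{NB}

\subsection{Examples}
\begin{exa}
For $n=5$, the manifold is $\Spin(8)/\SU(3)$. The principal $\Spin(7)$-bundle $\Spin(8)\to S^7$ is trivial, and $\Spin(7)/\SU(3)$ is the unit tangent bundle of $S^7$. Hence $S^6\times S^7\times S^7$ carries connections with skew torsion, two parallel spinors and irreducible holonomy $\SU(5)\subset\SO(20)$.
\end{exa}

\begin{exa}
For $n=6$, we obtain the $30$-dimensional manifold $\Spin(10)/\SU(4)$ with holonomy $\SU(6)/\{\pm1\}$. The Pfaffian defines a parallel complex cubic form on it. By Theorem \ref{thm:exotic}\,(4), the holonomy representation is not polar.
\end{exa}

\section{Complex Lie groups -- holonomy of series I, II and III}\label{sec:lie}

\subsection{Preparations}
Let $L$ be a connected complex Lie group with Lie algebra $\fl$ and a left invariant Hermitian metric. For a cocompact lattice $\Gamma$, the metric descends to the compact complex parallelizable manifold $M=\Gamma\backslash L$. We call such metrics on $M$ \emph{invariant}. The left invariant vector fields are parallel for the Chern connection, so $C(X,Y)=-[X,Y]$. By Lemma \ref{lem:chern}, the characteristic connection is given by
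\[
\Lambda(X)\ =\ \ad_X-\ad_X^*.
\]
Let $\g\subset\mathfrak u(\fl)$ be the Lie algebra generated by $\Lambda(\fl)$, and put $\g^\C=\g+i\g\subset\mathrm{End}_\C(\fl)$.

\begin{lem}\label{lem:lie}
The Lie algebra $\g^\C$ is generated by the operators $\ad_X$ and $\ad_X^*$, $X\in\fl$. If $\g$ is semisimple, the holonomy group of $M$ is the connected group with Lie algebra $\g$.
\end{lem}
\begin{proof}
The first claim follows from $\Lambda(iX)=i(\ad_X+\ad_X^*)$. Let $\g$ be semisimple. By Lemma \ref{lem:inv}\,(1), $\g/\hol$ is a compact semisimple quotient of the real Lie algebra $\fl$. A Levi factor of $\fl$ is complex, so it has no compact ideal. Hence $\hol=\g$. The left invariant frame descends to $M$, and the connection form in this frame has values in $\g$. So the full holonomy group lies in the connected group with Lie algebra $\g$.
\end{proof}

On the matrix spaces $W$ of series I, II and III, we consider the brackets
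\begin{equation}\label{eq:bracket}
[X,Y]_P\ =\ XPY-YPX.
\end{equation}
Here $P$ is a fixed matrix, which is symmetric in series I, skew in series II and arbitrary in series III. These Lie algebras are well known from the theory of compatible Poisson brackets, see \cite{Bol92}. We always equip them with the standard product $\tr(XY^*)$.

\subsection{The classification of the irreducible holonomy groups}
\begin{thm}\label{thm:lie}
Every group of series I, II and III is the holonomy group of the characteristic connection of an invariant metric on a compact manifold $\Gamma\backslash L$. One can take for $L$ the free $2$-step nilpotent complex group on $n-1$ generators, $\Sp(2n,\C)$ and $\GL(n,\C)$ respectively.
\end{thm}
\begin{proof}
The first group has rational structure constants, hence a cocompact lattice. The groups $\Sp(2n,\C)$ and $\SL(n,\C)$ have cocompact lattices by Borel's theorem \cite{Bo63}. If $\Gamma_0$ is one in $\SL(n,\C)$, then $2^\Z\cdot\Gamma_0$ is one in $\GL(n,\C)$. By Lemma \ref{lem:lie}, it remains to choose $P$ and to compute $\g^\C$. In series I and II, we have $(XP)^t=-PX$ and $\tr(XP)=0$. Thus $\ad_X=\rho(XP)$ and $\ad_X^*=\rho((XP)^*)$ come from trace free matrices.

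\smallskip\noindent
\underline{Series I}: Let $P=E_{11}$, where the $E_{jk}$ are the matrix units. If $x$ and $y$ are the first columns of $X$ and $Y$, then $[X,Y]_P=yx^t-xy^t$. This is the free $2$-step nilpotent Lie algebra on $n-1$ generators. The matrices $XP$ and their adjoints span the $E_{j1}$ and $E_{1j}$ with $j>1$, and these generate $\fsl(n,\C)$.

\smallskip\noindent
\underline{Series II}: Let $P=\diag(p_1\e,\ldots,p_n\e)$, with positive numbers $p_j$ that are not all equal. The map $X\mapsto XP$ is an isomorphism from $(W,[\,,]_P)$ onto the symplectic Lie algebra of the form $P$. The adjoints of these matrices form the symplectic Lie algebra of $P^{-1}$. The two forms are not proportional, so the two algebras are different. Each is a maximal subalgebra of $\fsl(2n,\C)$, the quotient module being irreducible. Together they therefore generate $\fsl(2n,\C)$.

\smallskip\noindent
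\underline{Series III}: Let $P$ be diagonal, positive and not scalar. The map $X\mapsto a=XP$ is an isomorphism onto $\mathfrak{gl}(n,\C)$, and
\[
\ad_XY=aY-Y\,PaP^{-1},\qquad \ad_X^*Y=a^*Y-Y\,P^{-1}a^*P.
\]
Scalar matrices $a$ act trivially. So these operators form two subalgebras of $\fsl(n,\C)\oplus\fsl(n,\C)$, the graphs of conjugation by $P$ and by $P^{-1}$. They are different because $P^2$ is not scalar. Again each is maximal, so they generate the whole sum.
\end{proof}

For the converse, we use Galaev's classification of skew prolongations. For a complex subalgebra $\mathfrak a\subset\mathfrak{gl}(W)$, put
\[
\mathfrak a^{[1]}=\{c\in\Lambda^2W^*\otimes W\ |\ c(X,\cdot)\in\mathfrak a\ \text{ for all }X\in W\}.
\]
We only need the trace free entries of his list.

\begin{thm}[{\cite{Ga09}, \cite[Table 5]{Ga11}}]\label{thm:galaev}
Let $\mathfrak a\subset\fsl(W)$ be a complex irreducible subalgebra with $\mathfrak a^{[1]}\neq0$. Then $\mathfrak a$ is one of the following:
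\begin{enumerate}
\item $\fsl(W)$, $\so(W)$, or a simple Lie algebra in its adjoint representation,
\item $\fsl(k,\C)$ on $\Lambda^2\C^k$ with $k\geq5$, or $\fsl(k,\C)\oplus\fsl(k,\C)$ on $\C^k\otimes\C^k$ with $k\geq3$,
\item $\fsl(k,\C)$ on $S^2\C^k$ with $k\geq3$.
\end{enumerate}
In case $(3)$, the space $\mathfrak a^{[1]}\cong\Lambda^2(\C^k)^*$ consists of the brackets \eqref{eq:bracket} with $P$ skew.
\end{thm}

The parity condition in series II has an arithmetic reason.

\begin{lem}\label{lem:odd}
Let $k$ be odd and let $P\neq0$ be skew. Then the simply connected group $L$ with Lie algebra $(S^2\C^k,[\,,]_P)$ has no cocompact lattice.
\end{lem}
\begin{proof}
Let $2r$ be the rank of $P$, so that $l=k-2r$ is odd. Writing \eqref{eq:bracket} in blocks shows that $L=S\ltimes R$. Here $S=\Sp(2r,\C)$, the group $R$ is $2$-step nilpotent, and $U=R/[R,R]$ is the sum of $l$ copies of the $S$-module $\C^{2r}$.

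Suppose that $L$ has a cocompact lattice. As $S$ has no compact factor, this lattice meets $R$ in a lattice and projects to a cocompact lattice $\Gamma'\subset S$ \cite[Ch.~VIII]{Ra72}. The lattice of $R$ projects to a lattice $U_\Z\subset U$, which is preserved by $\Gamma'$. By Borel's density theorem, $\Gamma'$ is Zariski dense in the real algebraic group $S\subset\GL_\R(U)$. So $S$ is defined over $\Q$ with respect to $U_\Z$, and $S(\Z)\supset\Gamma'$ is cocompact. By Godement's criterion, $S(\Q)$ contains no non-trivial unipotent element \cite[\S5.3]{Mo15}.

Let $E\subset\mathrm{End}(U_\Q)$ be the $\Q$-span of $\Gamma'$. By density, $E\otimes\R=M_{2r}(\C)$. Hence $E$ is a central simple algebra of degree $2r$ over an imaginary quadratic field $F$. Let $d$ be its index. A simple $E$-module has dimension $2rd$ over $F$, and $U_\Q$ has dimension $2rl$. Thus $d$ divides $l$.

The symplectic adjoint maps $\gamma\in\Gamma'$ to $\gamma^{-1}$, so it restricts to an $F$-linear involution of $E$. This forces $d$ to be a power of $2$ \cite[\S2]{KMRT}. Therefore $d=1$, and $E\cong M_{2r}(F)$ with a symplectic involution. But then $S(\Q)$ contains a copy of $\Sp(2r,F)$, and with it non-trivial unipotent elements. This is a contradiction.
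\end{proof}

\begin{thm}\label{thm:class}
Consider an invariant Hermitian metric on a compact complex parallelizable manifold of complex dimension $N$. If the restricted holonomy group of its characteristic connection is irreducible, then it is $\SU(N)$ or belongs to series I, II or III.
\end{thm}
\begin{proof}
We may assume that $L$ is simply connected. It has a lattice, so it is unimodular and $\g\subset\su(\fl)$. By Lemma \ref{lem:inv}, $\hol$ is an ideal of the compact Lie algebra $\g$. A complementary ideal commutes with $\hol$, so it consists of trace free scalars by Schur's lemma. Hence $\hol=\g$.

The bracket of $\fl$ is non-zero, and it lies in $(\g^\C)^{[1]}$ by Lemma \ref{lem:lie}. So $\g^\C$ is one of the algebras of Theorem \ref{thm:galaev}. If it is $\so(W)$ or adjoint, the representation of the compact form $\g$ is of real type, hence reducible over $\R$. In case (3), Lemma \ref{lem:odd} shows that $k$ is even. The remaining cases are those in the statement.
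\end{proof}

\subsection{Examples}
\begin{exa}
The nilmanifolds of Theorem \ref{thm:lie} are also defined for $n=3$. One then obtains the Iwasawa manifold with holonomy $\SU(3)$, as computed in \cite{FTUV09}. The representation $\Lambda^2\C^3$ is transitive on the sphere and $\Lambda^2\C^4$ is of real type, so the exotic groups only appear from complex dimension $10$ on.
\end{exa}

\begin{exa}
In series II, let all $p_j$ be equal. The two symplectic algebras in the proof then coincide, and the holonomy drops to the compact symplectic group acting on its complexified Lie algebra. This is one of the metrics with parallel torsion in \cite{Ni26}. Thus arbitrarily small invariant deformations of that metric have exotic holonomy.
\end{exa}

\section{Matrix Hopf manifolds -- holonomy of series IV}\label{sec:hopf}

\subsection{Preparations}
Let $2\leq p<q$, and let $\Omega\subset\C^{q\times p}$ be the open set of matrices of rank $p$. It is a principal $\GL(p,\C)$-bundle over the Grassmannian $\mathrm{Gr}_p(\C^q)$. Choose a cocompact lattice $\Gamma_0\subset\SL(p,\C)$ and put
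\[
\Gamma=2^\Z\cdot\Gamma_0,\qquad M_{p,q}=\Omega/\Gamma.
\]
Then $M_{p,q}$ is a compact complex manifold, fibred over $\mathrm{Gr}_p(\C^q)$ with fibre $\GL(p,\C)/\Gamma$. For $p=1$, the same definition gives a Hopf manifold.

\begin{dfn}
Let $A=\diag(\lambda_1,\ldots,\lambda_q)$ be positive, with $\lambda_k\neq\lambda_j$ whenever $k\leq p<j$. At the point $Z\in\Omega$, we put
\[
h=Z^*AZ,\qquad \langle U,V\rangle=\tr(Uh^{-1}V^*)\quad\text{for } U,V\in\C^{q\times p}.
\]
This Hermitian metric is invariant under $Z\mapsto Z\gamma$ for $\gamma\in\GL(p,\C)$. We denote the induced metric on $M_{p,q}$ by $g_A$.
\end{dfn}

For constant $X,Y\in\C^{q\times p}$, let $\partial_X$ and $\bar\partial_Y$ be the holomorphic and antiholomorphic directional derivatives. We split the characteristic connection accordingly as $\nabla_X=\nabla'_X+\nabla''_X$. The operator $R(X,\bar Y)=[\nabla'_X,\nabla''_Y]$ is a complex linear combination of curvature endomorphisms, so it lies in $\hol^\C=\hol+i\,\hol$. We abbreviate
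\[
P=h^{-1}Z^*A,\qquad A'=A-AZh^{-1}Z^*A.
\]

\begin{lem}\label{lem:hopf}
The Chern torsion of $g_A$ is $C(X,U)=XPU-UPX$. The characteristic connection is
\begin{equation}\label{eq:hopfconn}
\nabla'_XU=\partial_XU-XPU,\qquad
\nabla''_YU=\bar\partial_YU+P^*Y^*U-Uh^{-1}Y^*AZ.
\end{equation}
Its curvature satisfies $R(X,\bar Y)U=F_1U+UF_2$, where
\begin{align*}
F_1&=A'Xh^{-1}Y^*+Xh^{-1}Y^*A'-XPP^*Y^*+P^*Y^*XP,\\
F_2&=PXh^{-1}Y^*AZ-h^{-1}Y^*AX.
\end{align*}
In particular,
\begin{equation}\label{eq:trace}
\tr R(X,\bar Y)\ =\ (2p-q)\tr(h^{-1}Y^*A'X).
\end{equation}
\end{lem}
\begin{proof}
Since $h^{-1}\partial_Xh=PX$, the Chern connection is $\nabla^{\mathrm{Ch}}_XU=X(U)-UPX$. This gives $C$. The adjoint of right multiplication by a matrix $\beta$ is right multiplication by $h^{-1}\beta^*h$. Hence $C_Y^*U=P^*Y^*U-Uh^{-1}Y^*AZ$, and \eqref{eq:hopfconn} follows from Lemma \ref{lem:chern}. The formulas for $F_1$ and $F_2$ result from
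\[
\bar\partial_YP=h^{-1}Y^*A',\qquad \partial_X(P^*)=A'Xh^{-1},\qquad \partial_X(h^{-1})=-PXh^{-1}.
\]
Finally, $\tr F_1=2\tr(h^{-1}Y^*A'X)$ and $\tr F_2=-\tr(h^{-1}Y^*A'X)$. The trace of $R(X,\bar Y)$ on $\C^{q\times p}$ is $p\tr F_1+q\tr F_2$.
\end{proof}

The Chern torsion is thus again a bracket of the form \eqref{eq:bracket}, but now $P$ depends on the point.

\subsection{The holonomy of the characteristic connection}
\begin{thm}\label{thm:hopf}
The holonomy group of the characteristic connection of $(M_{p,q},g_A)$ is
\begin{enumerate}
\item $\SU(2p)\times\SU(p)$ acting on $\C^{2p}\otimes\C^p$, if $q=2p$,
\item $\U(q)\times\U(p)$ acting on $\C^q\otimes\C^p$, if $q\neq2p$.
\end{enumerate}
In both cases, the Hermitian structure is not locally homogeneous.
\end{thm}
\begin{proof}
We use the base point $Z_0=\left[\begin{smallmatrix}1_p\\0\end{smallmatrix}\right]$. There we have
\[
h=\diag(\lambda_1,\ldots,\lambda_p),\qquad P=[\,1_p\ \ 0\,],\qquad
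A'=\diag(0,\ldots,0,\lambda_{p+1},\ldots,\lambda_q).
\]

\smallskip\noindent
\underline{Lower bound}: Let $k\leq p<j$. For $X=E_{k1}$ and $Y=E_{j1}$, Lemma \ref{lem:hopf} gives
\[
F_1=(\lambda_j/\lambda_1-1)E_{kj}\neq0,\qquad F_2=0.
\]
As $\hol^\C$ is closed under adjoints, it contains the left multiplications by all these $E_{kj}$ and $E_{jk}$, hence by all of $\fsl(q,\C)$. Next, take $X=E_{jk}$ and $Y=E_{jl}$ with $k,l\leq p<j$ and $k\neq l$. Then
\[
F_1=E_{lk},\qquad F_2=-(\lambda_j/\lambda_l)E_{lk}.
\]
So $\hol^\C$ also contains the right multiplications by $\fsl(p,\C)$. Therefore $\hol\supset\su(q)\oplus\su(p)$.

\smallskip\noindent
\underline{Upper bound}: A loop in $M_{p,q}$ lifts to a path $Z(t)$ from $Z_0$ to $Z_0\gamma$ with $\gamma\in\Gamma$. By \eqref{eq:hopfconn}, parallel transport along this path is $U\mapsto\alpha U\beta$, where $\alpha$ and $\beta$ start at the identity and solve
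\[
\dot\alpha=(\dot ZP-P^*\dot Z^*)\,\alpha,\qquad \dot\beta=\beta\,h^{-1}\dot Z^*AZ.
\]
In particular, $\alpha$ is unitary. The holonomy of the loop is $U\mapsto\alpha U\beta'$ with $\beta'=\beta\gamma^{-1}$. It is an isometry, so $\beta'$ is unitary for the form $h^{-1}$ at $Z_0$. Thus the holonomy group lies in $\U(q)\times\U(p)$. Together with the lower bound and \eqref{eq:trace}, this proves (2).

With $f=\log\det h$, the differential equations yield
\[
\det\alpha=\exp\int(\partial f-\bar\partial f),\qquad \det\beta=\exp\int\bar\partial f.
\]
Hence $\det\alpha\,(\det\beta)^2=\exp\int df=|\det\gamma|^2$. Since $\det\gamma>0$, we conclude that $\det\alpha\,(\det\beta')^2=1$. Choose $\mu$ with $\mu^p=\det\beta'$. The pair $(\mu\alpha,\mu^{-1}\beta')$ defines the same map as $(\alpha,\beta')$, and for $q=2p$ both of its entries have determinant one. This proves (1).

\smallskip\noindent
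\underline{Inhomogeneity}: The map $U\mapsto Uh^{-1/2}$ is an isometry from $T_Z\Omega$ onto $\C^{q\times p}$ with its standard product. It carries $C$ to the bracket \eqref{eq:bracket} of the matrix $\tilde P=h^{1/2}P$. The assignment $\tilde P\mapsto[\,,]_{\tilde P}$ is a non-zero equivariant linear map on an irreducible $\U(q)\times\U(p)$-module. By Schur's lemma, there is a constant $c>0$ with
\[
|C|^2\ =\ c\,|\tilde P|^2\ =\ c\tr(h^{-1}Z^*A^2Z).
\]
If the columns of $Z$ are $p$ vectors of the standard basis, the last trace is the sum of the corresponding $\lambda_j$. So $|C|^2$ is not constant.
\end{proof}

\begin{NB}
The exceptional ratio $q=2p$ extends a familiar fact. For $p=1$ and $A=1$, the metric is the standard one on a Hopf manifold of complex dimension $q$. Its characteristic connection is flat for the Hopf surface, whereas its holonomy is $\U(q-1)$ for $q\geq3$ \cite{AV22}. The first exotic member of the family is $M_{2,4}$. It has real dimension $16$ and holonomy $\SU(4)\times\SU(2)$, and it is the smallest example in this paper.
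\end{NB}

\begin{NB}\label{NB:open}
Among the semisimple parts of Hermitian symmetric isotropy groups, the exotic ones not covered here are $\SU(2n+1)$ on $S^2\C^{2n+1}$, $\SU(q)\times\SU(p)$ for $2\leq p<q\neq2p$, $\Spin(10)$ on $\C^{16}$ and $E_6$ on $\C^{27}$. Theorem \ref{thm:class} excludes them for invariant metrics on complex parallelizable manifolds. We do not know whether they occur on other compact manifolds. Nor do we know whether a compact manifold with skew torsion can have a restricted holonomy group that is exotic and whose connected normalizer is exotic as well.
\end{NB}

\begin{thebibliography}{FTUV09}
\bibitem[A06]{A06} I.~Agricola, \emph{The Srn\'{\i} lectures on non-integrable geometries with torsion}, Arch. Math. (Brno) 42 (2006), suppl., 5--84.
\bibitem[AF04]{AF04} I.~Agricola, Th.~Friedrich, \emph{On the holonomy of connections with skew-symmetric torsion}, Math. Ann. 328 (2004), 711--748.
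\bibitem[AFH13]{AFH13} I.~Agricola, Th.~Friedrich, J.~H\"oll, \emph{$\Sp(3)$ structures on $14$-dimensional manifolds}, J. Geom. Phys. 69 (2013), 12--30.
\bibitem[AH15]{AH15} I.~Agricola, J.~H\"oll, \emph{Cones of $G$ manifolds and Killing spinors with skew torsion}, Ann. Mat. Pura Appl. 194 (2015), 673--718.
\bibitem[AV22]{AV22} A.~Andrada, R.~Villacampa, \emph{Bismut connection on Vaisman manifolds}, Math. Z. 302 (2022), 1091--1126.
\bibitem[Be55]{Be55} M.~Berger, \emph{Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes}, Bull. Soc. Math. France 83 (1955), 279--330.
\bibitem[Bi89]{Bi89} J.-M.~Bismut, \emph{A local index theorem for non K\"ahler manifolds}, Math. Ann. 284 (1989), 681--699.
\bibitem[BN07]{BN07} M.~Bobie\'nski, P.~Nurowski, \emph{Irreducible $\SO(3)$ geometry in dimension five}, J. reine angew. Math. 605 (2007), 51--93.
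\bibitem[Bol92]{Bol92} A.~V.~Bolsinov, \emph{Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution}, Math. USSR Izv. 38 (1992), 69--90.
\bibitem[Bo63]{Bo63} A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.
\bibitem[CPR25]{CPR25} G.~R.~Cavalcanti, J.~Pedregal, R.~Rubio, \emph{Flat generalized connections on Courant algebroids}, arXiv:2503.21881.
\bibitem[CS04]{CS04} R.~Cleyton, A.~Swann, \emph{Einstein metrics via intrinsic or parallel torsion}, Math. Z. 247 (2004), 513--528.
\bibitem[FTUV09]{FTUV09} M.~Fern\'andez, A.~Tomassini, L.~Ugarte, R.~Villacampa, \emph{Balanced Hermitian metrics from $\SU(2)$-structures}, J. Math. Phys. 50 (2009), 033507.
\bibitem[FI02]{FI02} Th.~Friedrich, S.~Ivanov, \emph{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. 6 (2002), 303--335.
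\bibitem[Ga09]{Ga09} A.~S.~Galaev, \emph{Irreducible complex skew-Berger algebras}, Differential Geom. Appl. 27 (2009), 743--754.
\bibitem[Ga11]{Ga11} A.~S.~Galaev, \emph{Irreducible holonomy algebras of odd Riemannian supermanifolds}, Lobachevskii J. Math. 32 (2011), 163--173; arXiv:1101.0495.
\bibitem[Gau97]{Gau97} P.~Gauduchon, \emph{Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) 11 (1997), suppl., 257--288.
\bibitem[Gr11]{Gr11} G.~Grantcharov, \emph{Geometry of compact complex homogeneous spaces with vanishing first Chern class}, Adv. Math. 226 (2011), 3136--3159.
\bibitem[HO56]{HO56} J.~Hano, H.~Ozeki, \emph{On the holonomy groups of linear connections}, Nagoya Math. J. 10 (1956), 97--100.
\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.
\bibitem[KN69]{KN69} S.~Kobayashi, K.~Nomizu, \emph{Foundations of differential geometry II}, Interscience, 1969.
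\bibitem[La26]{La26} J.~Lauret, \emph{Compact homogeneous complex manifolds}, arXiv:2608.30747.
\bibitem[Ma95]{Ma95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.
\bibitem[Mo15]{Mo15} D.~Witte Morris, \emph{Introduction to arithmetic groups}, Deductive Press, 2015.
\bibitem[Na13]{Na13} P.-A.~Nagy, \emph{Skew-symmetric prolongations of Lie algebras and applications}, J. Lie Theory 23 (2013), 1--33.
\bibitem[Ni26]{Ni26} L.~Ni, \emph{Hermitian connections and holonomy with parallel torsions}, arXiv:2611.28243.
\bibitem[OR12]{OR12} C.~Olmos, S.~Reggiani, \emph{The skew-torsion holonomy theorem and naturally reductive spaces}, J. reine angew. Math. 664 (2012), 29--53.
\bibitem[Ra72]{Ra72} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem[Si62]{Si62} J.~Simons, \emph{On the transitivity of holonomy systems}, Ann. of Math. 76 (1962), 213--234.
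\bibitem[Wa54]{Wa54} H.-C.~Wang, \emph{Closed manifolds with homogeneous complex structure}, Amer. J. Math. 76 (1954), 1--32.
\bibitem[Wa89]{Wa89} M.~Y.~Wang, \emph{Parallel spinors and parallel forms}, Ann. Global Anal. Geom. 7 (1989), 59--68.
\bibitem[Wo68]{Wo68} J.~A.~Wolf, \emph{The geometry and structure of isotropy irreducible homogeneous spaces}, Acta Math. 120 (1968), 59--148; correction, ibid. 152 (1984), 141--142.
\end{thebibliography}
\end{document}
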